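\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\fmax}{fmax}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{From almost prisms to bounds on centrally symmetric $2$-neighborly polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How close to $2^d$ can the number of vertices of a centrally symmetric $2$-neighborly $d$-polytope be? The largest possible number is known to lie between $2^{d-1}+2$ and $2^d-2$. We show that it is at most $(1-d^{-1/2-o(1)})2^d$. The same bound holds for strictly antipodal sets, and hence for acute sets. We also adapt the construction behind the lower bound to arbitrarily many vertices. This determines, up to a factor of $8$, the least proportion of non-adjacent pairs in a centrally symmetric $d$-polytope with many vertices.
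\end{abstract}

\section{Introduction}
This note narrows the gaps between the known bounds on the numbers of vertices and edges of centrally symmetric polytopes. A set $S\subset\R^d$ is {\em centrally symmetric}, or cs, if $S=-S$. A cs polytope is {\em $2$-neighborly} if any two of its vertices that are not antipodes are joined by an edge.

A finite set $S\subset\R^d$ is {\em antipodal} if for all distinct $x,y\in S$ some linear functional, non-constant on $S$, attains its maximum over $S$ at $x$ and its minimum at $y$. It is {\em strictly antipodal} if the functional can be chosen so that these extrema are attained nowhere else in $S$. Acute sets, in which every three points form an acute triangle, are strictly antipodal. Vertex sets of cs $2$-neighborly polytopes are antipodal \cite{LN}.

Danzer and Gr\"unbaum \cite{DG} proved that antipodal sets have at most $2^d$ points, with equality only for parallelepipeds. For $d\geq3$ this gives the bound $2^d-1$ for strictly antipodal sets and $2^d-2$ for cs $2$-neighborly polytopes. In the other direction, Gerencs\'er and Harangi \cite{GH1} found acute sets of size $2^{d-1}+1$, and Novik \cite{Nov} adapted their method to produce cs $2$-neighborly $d$-polytopes with $2^{d-1}+2$ vertices.

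Very recently, Gerencs\'er and Harangi \cite{GH2} lowered the upper bound for acute sets to $\big(1-\frac{c}{d\log(d+1)}\big)2^d$. Their argument depends on Euclidean angles, and to our knowledge the two affine bounds above have not been improved. Our main result improves all three.

\begin{theorem}\label{main}
Let $\alpha>1/2$ and let $d$ be sufficiently large. Then every cs $2$-neighborly $d$-polytope has fewer than $(1-d^{-\alpha})2^d$ vertices, and every strictly antipodal subset of $\R^d$ has fewer than $(1-d^{-\alpha})2^d$ points.
\end{theorem}

We do not improve the lower bound $2^{d-1}+2$, nor do we prove it optimal. We do extend the method behind it to any larger number of vertices. Let $\fmax(d;N)$ be the largest number of edges of a cs $d$-polytope with $N$ vertices. The known upper bound is $(1-2^{-d})\frac{N^2}{2}$ \cite{BN}, and the known lower bound is $(1-3^{-\lfloor d/2-1\rfloor})\binom N2$ \cite{BLN}. Novik \cite{Nov} suggested that the former is closer to the truth. This is indeed so.

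\begin{theorem}\label{edges}
For all $d\geq4$ and all even $N\geq2^{d-1}$, we have $\fmax(d;N)\geq(1-2^{3-d})\binom N2$.
\end{theorem}

The proof of Theorem \ref{main} rests on the following notion. Let $S$ be a cs antipodal set that spans $\R^d$, and let $P=\conv(S)$. Any two distinct points $x,y\in S$ have a {\em support functional}: a linear functional $f$ with $|f|\leq1$ on $P$, $f(x)=1$, and $f(y)=-1$. The prism
$$\Pi=\big(P+\R(x-y)\big)\cap\{|f|\leq1\}$$
contains $P$, and its volume does not depend on the choice of $f$. We call $(x,y)$ {\em $\eta$-prismatic} if this volume is at most $1+\eta$ times that of $P$. In a cube, for instance, the $0$-prismatic pairs are the edges. For $S$ as above, we prove two lemmas.

\begin{lemma}\label{rigid}
There is an absolute constant $\eta>0$ with the following property. If $\#S\geq(1-\eta)2^d$, then every support functional of an $\eta$-prismatic pair equals $1$ on at least a third of $S$.
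\end{lemma}

\begin{lemma}\label{exist}
Let $\alpha>1/2$ and $\eta>0$, and let $d$ be sufficiently large. If $\#S\geq(1-d^{-\alpha})2^d$, then $S$ has an $\eta$-prismatic pair $(x,y)$. Moreover, given a linear functional $\zeta$ with $\zeta(S)=\{\pm1\}$, the pair can be chosen so that $\zeta(x)=\zeta(y)$.
\end{lemma}

Theorem \ref{main} follows quickly. If $P$ is $2$-neighborly, then $[x,-y]$ is an edge or a vertex of $P$. So every pair has a support functional that equals $1$ on at most two points of $S$, and the lemmas give the first assertion.

For the second, let $A\subset\R^d$ be strictly antipodal with $\#A\geq(1-d^{-\alpha})2^d$. By \cite{DG}, $A$ affinely spans $\R^d$. Put $S=(A\times\{1\})\cup(-A\times\{-1\})$, and let $\zeta$ be the last coordinate. For pairs in different layers, $\pm\zeta$ is a support functional. For distinct $x,y\in A$, choose a linear $\phi$ whose maximum $c+1$ on $A$ is attained only at $x$ and whose minimum $c-1$ is attained only at $y$. Then $(z,h)\mapsto\phi(z)-ch$ is a support functional of $((x,1),(y,1))$ that equals $1$ on just two points of $S$. The lower layer is symmetric. This contradicts the lemmas, applied in $\R^{d+1}$ with a slightly smaller $\alpha$.

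Like \cite{GH2}, we analyze the Danzer--Gr\"unbaum packing when it is nearly perfect. Three ingredients have counterparts there: summing the centroids of symmetric overlap cells \cite[Lemma 4.1]{GH2}, the spread of the vertices \cite[Lemma 5.2]{GH2}, and an obstruction coming from near-parallelograms \cite[Lemma 2.1]{GH2}, of which we need an affine version. The main additions are a dimension-free recurrence argument and the estimates that produce a prismatic pair.

Sections 2 and 3 prove Lemmas \ref{rigid} and \ref{exist}, and Section 4 proves Theorem \ref{edges}. Section 5 lists what remains open.

\section{Antipodal sets with a prismatic pair}
We begin with notation for this section and the next. Volume is denoted by $|\cdot|$. Let $X$ and $V$ be independent and uniformly distributed on $P$ and $S$, respectively. For $x\in S$, let $T_x=P+x=x-P$, and let $C_x$ be the convex cone spanned by $T_x$.

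A support functional of $(x,y)$ is nonnegative on $C_x$ and nonpositive on $C_y$. Hence {\em the cones $C_x$ have pairwise disjoint interiors}. Since $T_x\subset2P$, the bound $\#S\geq(1-\epsilon)2^d$ implies that $V+X$ is uniform on a subset of $2P$ of relative volume at least $1-\epsilon$.

We use the following standard consequences of the Brunn--Minkowski inequality; see \cite{BGVV}. For a convex set $K$ and a convex body $K'$, the function $w\mapsto|K\cap(K'-w)|$ is log-concave. For a linear functional $\ell\neq0$, the variable $\ell(X)$ has an even log-concave density. With $\|\ell\|=(\E\,\ell(X)^2)^{1/2}$, there are absolute constants $c,C>0$ such that
\begin{equation}\label{tail}
\E|\ell(X)|\geq c\|\ell\|\qquad\text{and}\qquad\Prob\big(|\ell(X)|>s\|\ell\|\big)\leq Ce^{-cs}\quad(s>0).
\end{equation}

We now prove Lemma \ref{rigid}. In this section $o(1)$ denotes a quantity that tends to $0$ with $\eta$, {\em uniformly in $d$}, and ``most'' means all but an $o(1)$ fraction.

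Let $(x_0,y_0)$ be an $\eta$-prismatic pair with support functional $f$. Choose coordinates $\R^d=\R^{d-1}\times\R$ in which $f$ is the last coordinate and $e:=x_0-y_0=(0,2)$. A bar denotes projection to $\R^{d-1}$. Put $F=\bar P$ and rescale so that $|F|=1$. Then $\Pi=F\times[-1,1]$ and $|P|=2-o(1)$.

\step{Step 1: Two packings of $2F$.}
We have $\E f(X)^2=\frac13+o(1)$ and $\E f(V+X)^2=\frac43+o(1)$, so $\E f(V)^2=1-o(1)$. Thus $f\geq1-o(1)$ on a set $S^+\subset S$ of size $(1-o(1))2^{d-1}$. Let $S^-=-S^+$, and let
$$F'=\big\{z\in F:\{z\}\times[-\tfrac12,\tfrac12]\subset P\big\}.$$
This set is convex and cs, and $|F\setminus F'|\leq2|\Pi\setminus P|=o(1)$.

For $x\in S^+$, the set $T_x$ contains $(F'+\bar x)\times[\frac12,1]$. So the sets $F'+\bar x$, $x\in S^+$, have disjoint interiors, and they cover most of $2F$. The same holds for $S^-$. Also,
$$\sum_{x\in S}|(C_x\cap2\Pi)\setminus T_x|\leq|2\Pi|-\#S\cdot|P|=o(1)2^d.$$
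By Markov's inequality, the points $x\in S^+$ with the following two properties form a set $S'$ that contains most of $S^+$:
\begin{itemize}
\item[(i)] the sets $F'+\bar y$, $y\in S^-$, cover most of $F'+\bar x$;
\item[(ii)] $|(C_x\cap2\Pi)\setminus T_x|=o(1)$.
\end{itemize}

We claim that every $x\in S'$ satisfies
\begin{equation}\label{small}
|2F\cap2(F+\bar x)|\leq1+o(1).
\end{equation}
Let $W=\{z\in2T_x:\bar z\in2F\}$, so that $\bar W$ is the set in \eqref{small}. Let $W'=x+F'\times[-\frac12,0]\subset T_x$ and $Z=\frac13W+\frac23W'$. The values of $f$ lie in $[-2,4]$ on $W$ and in $[0,1]$ on $W'$, so $Z\subset C_x\cap2\Pi$. Every nonempty vertical fiber of $Z$ has length at least $\frac13$, and the fibers over $\bar Z\setminus(F+\bar x)$ miss $T_x$. By (ii), $|\bar Z|\leq1+o(1)$. Brunn--Minkowski gives $|\bar Z|\geq|\bar W|^{1/3}|F'|^{2/3}$, and \eqref{small} follows.

\step{Step 2: Recurrence.}
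Fix $x\in S'$. We show that a single tile of the second packing covers most of $F'+\bar x$. Null sets are ignored throughout this step. For $y\in S^-$, put
$$a_y=\bar x-\bar y,\qquad R_y=F'\cap(F'-a_y)=\{u\in F':\bar x+u\in F'+\bar y\}.$$
The sets $R_y$ are disjoint, and by (i) they cover most of $F'$. Since $F'$ is cs, $R_y+a_y=-R_y$. The map that translates each $R_y$ by $a_y$ is therefore a volume-preserving injection into $F'$. So for most $u\in F'$ there are $y,y'\in S^-$ with $u\in R_y$ and $u+a_y\in R_{y'}$.

Consider those $u$ for which $y'\neq y$, and send each to $z=\bar y'-u$. Then $z\in F'+\bar y'\subset2F$. Thus $z$ determines $y'$, and this map is also a volume-preserving injection. As $u+a_y+a_{y'}\in F'$, we have
$$z=\big(\bar x-(u+a_y+a_{y'})\big)+(\bar x-\bar y)\in2(F+\bar x).$$
On the other hand, $z\notin F'+\bar x$, because $\bar x-z=u+a_{y'}$ and $u\notin R_{y'}$. The set in \eqref{small} contains $F'+\bar x$, so these $u$ have total volume $o(1)$.

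We conclude that $\sum_y|R_y\cap(R_y-a_y)|\geq1-o(1)$, while $\sum_y|R_y|\leq1$. Hence some $y=y(x)\in S^-$ satisfies $|R_y\cap(R_y-a_y)|\geq(1-o(1))|R_y|>0$. For the log-concave function $\gamma(a)=|F'\cap(F'-a)|$ this yields $\gamma(2a_y)\geq(1-o(1))\gamma(a_y)$, and so
$$\gamma(a_y)\geq\gamma(0)\,\gamma(2a_y)/\gamma(a_y)\geq1-o(1).$$

\step{Step 3: Two estimates for linear functionals.}
Let $x\in S'$ and $w=x-y(x)-e$. Then $f(w)=o(1)$ and $\gamma(\bar w)\geq1-o(1)$, so $X$ and $X+w$ are $o(1)$-close in total variation. In particular, $\Prob(0\leq\ell(X)\leq|\ell(w)|)=o(1)$ for every linear $\ell\neq 0$. By unimodality and Chebyshev's inequality, this probability is at least $\frac38\min\{1,|\ell(w)|/(2\|\ell\|)\}$. Therefore
\begin{equation}\label{parallel}
|\ell(x-y(x)-e)|\leq o(1)\|\ell\|\qquad\text{for all $x\in S'$ and all $\ell$.}
\end{equation}
Next, let $V'$ be uniform on $S'\cup-S'$ and independent of $X$. Then $V'+X$ is uniform on most of $2P$. By Cauchy--Schwarz, $\E|\ell(V'+X)|\geq2\E|\ell(X)|-o(1)\|\ell\|$. The triangle inequality and \eqref{tail} give
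\begin{equation}\label{spread}
\E|\ell(V')|\geq\tfrac c2\|\ell\|\qquad\text{for all $\ell$.}
\end{equation}

\step{Step 4: Contraction.}
List the pairs $(x,y(x))$, $x\in S'$, as $(x_1,y_1),\dots,(x_n,y_n)$, and choose support functionals $f_1,\dots,f_n$ for them. Put $f_0=f$ and $e_k=x_k-y_k$ for $0\leq k\leq n$. Let $i$ and $j$ be independent random indices, each equal to $0$ with probability $\frac12$ and otherwise uniform on $\{1,\dots,n\}$. Set
$$e^*=\E e_i,\qquad f^*=\E f_i,\qquad\Delta=\E\big[2-f_i(e_j)\big]\geq0.$$
Since $f_i(e_i)=2$, estimate \eqref{parallel} gives
$$\Delta=\E f_i(e_i-e^*)=\E(f_i-f^*)(e_i-e^*)\leq o(1)\,\E\|f_i-f^*\|.$$
On the other hand, $0\leq1-f_i(x_j)\leq2-f_i(e_j)$. Together with \eqref{spread}, this gives
$$\tfrac c4\,\E\|f_i-f^*\|\leq\E|(f_i-f^*)(x_j)|\leq2\Delta.$$
Thus $\Delta\leq o(1)\Delta$, and $\Delta=0$ once $\eta$ is small enough. It follows that $f=f_0$ equals $1$ on all of $S'$, which proves Lemma \ref{rigid}.

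\section{Finding a prismatic pair}
We turn to Lemma \ref{exist}. We may assume that $\alpha<1$. Put $\epsilon=d^{-\alpha}$, so that $1/d\leq\epsilon$. Fix an integer $p$ with $\alpha(1-1/p)>1/2$ and a number $\theta\in(0,\frac18)$, and let $\tau=\theta/d$. Asymptotic notation now refers to $d\to\infty$, with $\alpha$, $p$, and $\theta$ fixed.

Rescale so that $|P|=1$. For $v\in S$, let $K_v=C_v\cap2P$ and $\epsilon_v=|K_v\setminus T_v|$. The cones do not overlap, so $\E\epsilon_V=O(\epsilon)$. Let $g(w)=|P\cap(P-w)|$. The set $P\cap(P-w)$ is symmetric about $-w/2$, so for linear $\ell$,
\begin{equation}\label{centroid}
\int_{P\cap(P-w)}\ell=-\tfrac12g(w)\ell(w).
\end{equation}
For $v\in S$ and $0\leq s\leq1$, convexity gives
\begin{equation}\label{sandwich}
(1-\tfrac s2)T_v\ \subset\ v+\big(P\cap(P-sv)\big)\ \subset\ (1-\tfrac s2)K_v.
\end{equation}
For the second inclusion, note that $u+v=(u+sv)+(1-s)v\in(2-s)P$ whenever $u+sv\in P$.

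The tail bound in \eqref{tail} passes, with other constants, to $\ell(V+X)$ and hence to $\ell(V)$. Consequently, an event of probability $O(\beta)$, where $\beta\geq1/d$, contributes $O(\beta\|\ell\|\log d)$ to the mean of $|\ell(X)|$ or of $|\ell(V+X)|$. Also,
$$\E\ell(V)^2=\E\ell(V+X)^2-\|\ell\|^2=(3+o(1))\|\ell\|^2.$$

The plan is to push one tile $T_x$ slightly towards the origin and to examine the tiles that it enters.

\step{Step 1: Choosing $x$.}
Let $H=2P\setminus\bigcup_vT_v$, so that $|H|\leq\epsilon2^d$. For $v\in S$, let
$$U_v=\{u\in P:u+(1-\tau)v\in H\}.$$
Let $m(Y)$ be the number of $v\in S$ with $Y\in P+(1-\tau)v$. Then $\sum_v|U_v|=\int_Hm$.

We bound the $p$-th moment of $m$. Suppose that $Y$ is interior to $P+(1-\tau)v_i$ for $i=1,\dots,p$, and put $Y_i=Y+\tau\sum_{j\geq i}2^{p-j}v_j$. Then
$$Y_i=(Y+\tau v_i)+\tau\sum_{j>i}2^{p-j}(v_i+v_j)$$
is interior to $C_{v_i}$. So $Y_1$ determines $v_1$, hence $Y_2$, hence $v_2$, and so on. Thus $(Y,v_1,\dots,v_p)\mapsto Y_1$ is injective. For each tuple $(v_1,\dots,v_p)$ it is a translation, and its image lies in $(2+2^p\tau)P$. Therefore
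$$\int m^p\leq(2+2^p\tau)^d=O(2^d).$$
H\"older's inequality now gives $\E|U_V|=O(\epsilon^{1-1/p})$. From here on we fix $x\in S$ with
$$\epsilon_x=O(\epsilon)\qquad\text{and}\qquad|U_x|=O(\epsilon^{1-1/p}).$$

\step{Step 2: A linear functional.}
Define
$$\Lambda(w)=\sum_\Gamma\operatorname{vol}_{d-1}(\Gamma\cap2P)\,\langle n_\Gamma,w\rangle,$$
where $\Gamma$ runs over the facets of $C_x$ and $n_\Gamma$ is the inner unit normal. For the cube $[-1,1]^d$, after normalization, $\Lambda(x-y)$ is the Hamming distance between $x$ and $y$. In general $\Lambda\geq0$ on $C_x$, and so $|\Lambda|\leq\Lambda(x)$ on $P$. We claim that
\begin{align}
g(w)&\leq|K_x|\exp(-\Lambda(w)/|K_x|)&&(w\in\R^d),\label{upper}\\
\Lambda(x)&=(1+O(\epsilon))\,d/2,\label{size}\\
g(s(x-y))&\geq1-s\Lambda(x-y)-\epsilon_x&&(y\in S,\ 0\leq s\leq1).\label{lower}
\end{align}

The function $\Psi(w)=|(C_x+w)\cap2P|$ is log-concave, with $\Psi(0)=|K_x|$. Its differential at $0$ is $-\Lambda$, since the facets of $C_x$ pass through an interior point of $2P$. Hence $\Psi(w)$ is at most the right-hand side of \eqref{upper}. The inclusion $T_x\subset C_x$ gives $g\leq\Psi$, which proves \eqref{upper}.

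For $|s|\leq1$ we have $(1-\frac s2)T_x+sx\subset2P$, so $\Psi(sx)\geq(1-\frac s2)^d$. Comparing this with the upper bound on $\Psi$ at $s=\pm1/d$ gives \eqref{size}.

For \eqref{lower}, let $Y\in T_x$. The segment from $Y$ to $Y-s(x-y)$ lies in $P+[x,y]\subset2P$. If its far endpoint is not in $T_x$, then either that endpoint lies in $K_x\setminus T_x$ or the segment crosses $\partial C_x\cap2P$. The points $Y$ of the first kind have volume at most $\epsilon_x$. Since $x-y\in C_x$, those of the second kind have volume at most $s\Lambda(x-y)$.

\step{Step 3: The bound $\sigma:=\|\Lambda\|=O(\sqrt d)$.}
Put $t=1/d$. For $v\in S$, let $w_v=\frac t2(x+v)$ and
$$A_v=\{u\in P:u+v+tx\in2P\},\qquad B_v=P\cap(P-w_v),\qquad G(v)=|B_v|.$$
The identity $u+v+tx=(u+w_v)+(1-\frac t2)v+\frac t2x$ shows that $B_v\subset A_v$. We claim that
\begin{equation}\label{AB}
\E|A_V\setminus B_V|=O(\epsilon).
\end{equation}
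If $u\in A_v$, then $Y=u+v$ lies in $2P\cap(2P-tx)$. By \eqref{sandwich}, all but $2^d\epsilon_x$ of the volume of this set lies in $Q=(2-\frac t2)P-\frac t2x$. So the case $Y\notin Q$ contributes $O(\epsilon)$ to \eqref{AB}. If $Y\in Q$, then $Y+w_v\in2P$. Also $Y+w_v\in C_v$, since $Y$ and $x+v$ belong to $T_v$. Thus either $Y+w_v\in T_v$, which means that $u\in B_v$, or $Y+w_v\in K_v\setminus T_v$. The last case contributes at most $\E\epsilon_V$, and \eqref{AB} follows.

By \eqref{AB}, the events $X\in B_V$ and $V+X+tx\in2P$ differ by an event of probability $O(\epsilon)$. Replacing $V+X$ by $2X$ and using \eqref{sandwich}, we get
\begin{equation}\label{mean}
\E G(V)=g(tx/2)+O(\epsilon)=e^{-1/4}+O(\epsilon).
\end{equation}
In the same way, using \eqref{centroid} and \eqref{size},
\begin{align}
\E[\Lambda(V)G(V)]&=\E[\Lambda(V+X)\mathbf 1_{X\in B_V}]-\E[\Lambda(X)\mathbf 1_{X\in B_V}]\notag\\
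&=2\int_{P\cap(P-tx/2)}\Lambda+\tfrac12\E[G(V)\Lambda(w_V)]+O(\epsilon\sigma\log d)\notag\\
&=O(1+\epsilon\sigma\log d).\label{corr}
\end{align}

Now let $L=\frac t2\Lambda(V)$. This variable is symmetric, and $|L|\leq\frac13$ for large $d$. Let $r=e^{-L}-e^{1/4}G(V)$. By \eqref{upper} and \eqref{size}, $r\geq-O(\epsilon)$. Hence \eqref{mean} gives
$$\E|r|\leq\E\cosh L-1+O(\epsilon)\leq\E L^2+O(\epsilon).$$
Outside an event of probability $1/d$ we have $|L|\leq\min\{\frac13,O(t\sigma\log d)\}$. As $L$ and $r$ are bounded, it follows that
$$\E|Lr|\leq\tfrac13\E L^2+O(t+\epsilon t\sigma\log d).$$
Combining this with \eqref{corr}, we obtain
\begin{align*}
\E L^2\leq\E[L\sinh L]=-\E[Le^{-L}]&=-\E[Lr]-e^{1/4}\E[LG(V)]\\
&\leq\tfrac13\E L^2+O(t+\epsilon t\sigma\log d).
\end{align*}
Since $\E L^2\geq\frac12t^2\sigma^2$, we conclude that $\sigma=O(\sqrt d+\epsilon d\log d)=O(\sqrt d)$.

\step{Step 4: Choosing $y$.}
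For $y\in S$, let
$$D_y=\{u\in P:u+(1-\tau)x\in T_y\}=P\cap\big(P-(x-y-\tau x)\big).$$
Up to null sets, the sets $D_y$ and $U_x$ partition $P$. Since $\int_P\Lambda=0$, summing \eqref{centroid} over the $D_y$ gives
\begin{equation}\label{drift}
\sum_{y}|D_y|\,\Lambda(x-y)\leq\tau\Lambda(x)+2\int_{U_x}\Lambda=\frac\theta2+o(1).
\end{equation}
Here we used that the integral is $O(\epsilon^{1-1/p}\sqrt d\log d)=o(1)$, by Steps 1 and 3. All terms on the left of \eqref{drift} are nonnegative.

By \eqref{sandwich}, $|D_x|=g(\tau x)=e^{-\theta/2}+o(1)$. Hence $\sum_{y\neq x}|D_y|=1-e^{-\theta/2}+o(1)$. If $\zeta$ is given, then the sets $D_y$ with $\zeta(y)\neq\zeta(x)$ lie in $P\cap\{|\zeta|\geq1-\tau\}$. This set has volume at most $\tau$ by unimodality, so such $y$ may be discarded. For large $d$ we thus find $y\neq x$, with $\zeta(y)=\zeta(x)$ if required, such that
$$\Lambda(x-y)\leq\frac{\theta/2}{1-e^{-\theta/2}}+o(1)\leq1+\theta.$$

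By \eqref{lower}, $g(s(x-y))\geq1-s-2\theta$ for $0\leq s\leq1$. Choose volume-preserving coordinates in which $x-y$ is the last basis vector. Let $h(s)$ be the $(d-1)$-volume of the projection of $P\cap(P-s(x-y))$ along $x-y$. Then $h$ is non-increasing, and it is log-concave by Brunn--Minkowski. It vanishes for $s>1$, because a support functional takes the value $2$ on $x-y$. Moreover,
$$g(s(x-y))=\int_s^1h\qquad\text{and}\qquad|\Pi|=h(0).$$
Taking $s=\frac14$ and $s=\frac12$ gives $h(\frac14)\leq1+8\theta$ and $h(\frac12)\geq1-4\theta$. Therefore
$$|\Pi|\leq\frac{h(1/4)^2}{h(1/2)}\leq\frac{(1+8\theta)^2}{1-4\theta},$$
which is at most $1+\eta$ if $\theta$ is small enough. This proves Lemma \ref{exist}, and with it Theorem \ref{main}.

\section{Construction of cs polytopes with many edges}
We now prove Theorem \ref{edges}. As in \cite{GH1,Nov}, we move the vertices of a flat cube by amounts of rapidly decreasing size. As in \cite{BLN}, each vertex becomes a cluster. To combine the two ideas, we use a cube of codimension two and give each antipodal pair of clusters its own direction in the remaining plane.

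Let $m=d-2$ and $q=2^{m-1}$, and write $\{\pm1\}^m=\{\pm x_1,\dots,\pm x_q\}$. Choose pairwise linearly independent vectors $b_1,\dots,b_q\in\R^2$. For small $\delta>0$, put $\delta_i=\delta^i$ and
$$p_i(s)=\big((1-\delta_i^2s^2)x_i,\ \delta_isb_i\big)\in\R^m\times\R^2\qquad(1\leq s\leq2).$$
Constants below do not depend on $\delta$. We claim that if $\delta$ is small enough, then for all $i<j$, all $s_i,s_j\in[1,2]$, and all signs, some linear functional attains its maximum over the curves $\pm p_1,\dots,\pm p_q$ exactly at $\pm p_i(s_i)$ and $\pm p_j(s_j)$.

Negating $(x_i,b_i)$ or $(x_j,b_j)$ if necessary, we may assume that both signs are positive. Since $x_i\neq-x_j$, these vectors agree in some coordinate $k$. For $0<\mu<1$, let
$$\lambda(z)=(1-\mu)(x_j)_kz_k+\tfrac\mu m\langle x_j,z\rangle.$$
Then $\lambda(x_j)=1$ and $|\lambda(x_l)|\leq1-2\mu/m$ for $l\neq j$. Also $\lambda(x_i)=1-2\mu\rho/m$, where $\rho\geq1$ is the Hamming distance between $x_i$ and $x_j$. Choose $\mu$ and then $\xi\in\R^2$ so that
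$$\lambda(x_i)=\frac{1+\delta_j^2s_j^2}{1+\delta_i^2s_i^2},\qquad\langle\xi,b_i\rangle=2\delta_is_i\lambda(x_i),\qquad\langle\xi,b_j\rangle=2\delta_js_j.$$
Then $\mu=\Theta(\delta_i^2)$ and $\xi=O(\delta_i)$. The functional $f(z,z')=\lambda(z)+\langle\xi,z'\rangle$ satisfies
$$f(p_l(s))=\lambda(x_l)\big(1+\delta_l^2s_l^2-\delta_l^2(s-s_l)^2\big)\qquad\text{for }l\in\{i,j\}.$$
So on these two curves $f$ has the same maximum $1+\delta_j^2s_j^2$, attained only at $s_i$ and $s_j$. It is negative on $-p_i$ and $-p_j$. For $l\notin\{i,j\}$,
$$|f(p_l(s))|\leq(1-\delta_l^2)(1-2\mu/m)+O(\delta_i\delta_l)<1,$$
because $\delta_i\delta_l\leq\delta\max\{\delta_i,\delta_l\}^2$. This proves the claim.

Write $N/2=n_1+\dots+n_q$, with the $n_i$ differing by at most one. Then $n_i\geq2$, as $N\geq4q$. Take $n_i$ points on $p_i$ together with their negatives, and let $P$ be the convex hull of all these points. Any two points of $p_i$ span the same plane as $(x_i,0)$ and $(0,b_i)$, so $P$ is a cs $d$-polytope. By the claim, it has $N$ vertices, and vertices with different indices are adjacent. The number of remaining pairs is
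$$\sum_i\binom{2n_i}2\leq\frac12\Big(\frac{N^2}q+q-N\Big)\leq\frac1q\binom N2.$$
Since $q=2^{d-3}$, Theorem \ref{edges} follows.

\section{Concluding remarks and open problems}
By \cite{Nov} and Theorem \ref{main}, the maximum number of vertices of a cs $2$-neighborly $d$-polytope lies between $2^{d-1}+2$ and $(1-d^{-1/2-o(1)})2^d$. Whether the lower bound is sharp, even asymptotically, remains open.

A more modest aim is an upper bound of $(1-c)2^d$ with an absolute constant $c>0$. For acute sets this is asked in \cite{GH2}. Since Lemma \ref{rigid} is dimension-free, such a bound would follow, for polytopes and strictly antipodal sets alike, if Lemma \ref{exist} held with a small constant in place of $d^{-\alpha}$. The obstacle is the integral over $U_x$ in \eqref{drift}. Even for the cube, $\Lambda$ fluctuates on the scale $\sqrt d$, so passing the exponent $1/2$ by this method requires information about where the uncovered set lies, and not only about its volume.

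Finally, Theorem \ref{edges} and \cite{BN} show that, as $N\to\infty$ through even values, $1-\fmax(d;N)/\binom N2$ stays between $2^{-d}-o(1)$ and $8\cdot2^{-d}$. We do not know the right constant.

\end{document}
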